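\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\form}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Real Pencils of Quadrics and Retract Rational Fano Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth real complete intersection of two quadrics of even dimension $2m$, and let $F_r(X)$ be its Fano scheme of $r$-planes, with $0\leq r\leq m-1$. By theorems of Hassett--Koll\'ar--Tschinkel for $(m,r)=(2,0)$ and of Ji--Suzuki for $r=m-1$, this variety is rational over $\BR$ exactly when its real locus is non-empty and connected. We prove for all $m$ and $r$ that this topological condition is equivalent to the retract rationality of $F_r(X)$ (Theorem \ref{thm1}). When $m-r$ is a power of two, it is also equivalent to stable rationality (Theorem \ref{thm3}). We further prove that a smooth real quadric bundle of odd rank over the projective line, with any number of singular fibers, has a decomposition of the diagonal exactly when its real locus is non-empty and connected (Theorem \ref{thm2}). The proofs use a polynomial map of the line that folds away the oscillations of the Witt index, together with chains of neighboring lattices.
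\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a smooth, projective and geometrically integral variety over $\BR$. It is called \emph{retract rational} if the identity of some dense open subset of $Y$ factors through an open subset of an affine space (\cite{Sa84}). It is called \emph{universally $\CH_0$-trivial} if the degree map $\CH_0(Y_K)\to\BZ$ is bijective for every field $K\supset\BR$; this is equivalent to the existence of an integral decomposition of the diagonal. One has the implications
\begin{equation}\label{impl}
\begin{gathered}
\text{rational}\ \Rightarrow\ \text{stably rational}\ \Rightarrow\ \text{retract rational}\\
\Rightarrow\ \text{universally $\CH_0$-trivial}\ \Rightarrow\ Y(\BR)\text{ is non-empty and connected}.
\end{gathered}
\end{equation}
For the last two, see \cite{CP16} and \cite{CI81}. A. Comessatti proved that all five conditions agree for geometrically rational surfaces (\cite{Co12}). A basic problem is to find out how much of his theorem survives in higher dimension.

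Smooth intersections of two quadrics are the standard test case. A real one in $\BP^5$ is rational only if it contains a real line, and connectedness does not guarantee this (\cite{HT21, BW23}). In even dimension the known results point the other way. Let $X\subset\BP^{2m+2}_\BR$ be a smooth complete intersection of two quadrics. For $0\leq r\leq m-1$, the Fano scheme $F_r(X)$ of $r$-planes on $X$ is smooth, projective and geometrically integral, of dimension $2(r+1)(m-r)$ (see \cite{JS24}). B. Hassett, J. Koll\'ar and Y. Tschinkel proved in \cite{HKT22} that for $m=2$, the variety $X=F_0(X)$ is rational if and only if $X(\BR)$ is non-empty and connected. They also proved rationality for several isotopy classes in higher dimension. L. Ji and F. Suzuki obtained the same criterion for $F_{m-1}(X)$ and every $m$ (\cite[Theorem 5.1]{JS24}). To our knowledge, for general $m$ and $r$ it has been open whether connectedness implies any of the other conditions in \eqref{impl}.

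We settle this question for retract rationality. Recall that the Witt index of a non-degenerate real form of signature $(a,b)$ is $\min(a,b)$. Denote by $J_r(X)\subset\BP^1(\BR)$ the set of non-degenerate members of the pencil of $X$ whose Witt index equals $r+1$.

\begin{thm}[Connectedness Criterion]\label{thm1}
Let $X\subset\BP^{2m+2}_\BR$ be a smooth complete intersection of two quadrics, and let $0\leq r\leq m-1$. The following are equivalent.
\begin{enumerate}
\item $F_r(X)$ is retract rational over $\BR$.
\item $F_r(X)$ is universally $\CH_0$-trivial.
\item $F_r(X)(\BR)$ is non-empty and connected.
\item $F_r(X)(\BR)$ is non-empty, and $J_r(X)$ is empty or connected.
\end{enumerate}
\end{thm}

Behind these Fano schemes lie quadric bundles over the line. By a \emph{smooth quadric bundle of rank $n$} we mean a smooth variety that is a flat family of quadrics in the projectivization of a rank $n$ vector bundle on $\BP^1_\BR$. Rank $3$ is covered by Comessatti's theorem. Rank $4$ has been studied by J.-L. Colliot-Th\'el\`ene and A. Pirutka (\cite{CP24}) and by O. Benoist and A. Pirutka (\cite{BP24}); see also \cite{CPS25} for stably irrational threefolds with connected real locus over the field of real Puiseux series. For odd rank we have a uniform answer.

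\begin{thm}[Quadric Bundles]\label{thm2}
A smooth quadric bundle $Q\to\BP^1_\BR$ of odd rank $n\geq3$ is universally $\CH_0$-trivial if and only if $Q(\BR)$ is non-empty and connected.
\end{thm}

We do not decide in general whether the varieties in Theorem \ref{thm1} are rational, or stably rational. The theorem shows that neither unramified cohomology nor zero-cycles can obstruct these properties. For infinitely many values of $m-r$, Pfister neighbors give a stronger conclusion.

\begin{thm}[Stable Rationality]\label{thm3}
If $m-r$ is a power of two, then the conditions of Theorem \ref{thm1} are equivalent to the stable rationality of $F_r(X)$ over $\BR$.
\end{thm}

We now explain the method. A real $r$-plane on $X$ determines a quadratic form $q$ of odd dimension over $\BR(T)$, whose Witt index may rise and fall many times along the real line. We show that $q$ is similar to the pull-back, under a polynomial $f$, of a form whose Witt index rises once and falls once, and whose quadric bundle is rational. Connectedness allows us to make $f$ injective wherever $q$ is definite. As a result, the general isotropic point of the line is the difference of a fiber of $f$ and a divisor that comes from a $2$-sphere. This gives Theorem \ref{thm2}.

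For Theorem \ref{thm1}, we attach an orthogonal bundle on $\BP^1$ to each $r$-plane. We join the bundle of the generic $r$-plane to that of a real one by modifications along divisors of the two kinds just described. Such modifications lift over local rings, and the lift yields a retraction.

Several ingredients are classical. The study of zero-cycles on quadric fibrations through divisors on the base goes back to \cite{CS93}. Linear spaces on intersections of two quadrics were related to orthogonal bundles by S. Ramanan (\cite{Ra81}) and U. Bhosle (\cite{Bh84}). The modifications are the neighbors of M. Kneser (\cite{Kn57}), and the passage from lifting to retraction is due to D. Saltman (\cite{Sa84}). The form $q$ is the hyperbolic reduction used in \cite{JS24}.

Section \ref{sec-QF} collects the facts on forms over $\BR(T)$ and proves that (3) implies (4) in Theorem \ref{thm1}. Section \ref{sec-F} introduces the folding polynomial and proves Theorem \ref{thm2}. Section \ref{sec-L} treats the lifting of lattices. Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{sec-P}. The construction of the folding polynomial is given in Appendix \ref{App-A}.

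\section{Quadratic Forms and Real Pencils}\label{sec-QF}

\subsection{Forms over $\BR(T)$}

We identify quadratic forms with symmetric bilinear forms, and refer to \cite{La05} for their basic theory. We use the following theorem of E. Witt (\cite[Satz 22]{Wi37}). When the field contains $\BC$, it is Tsen's theorem.

\begin{thm}[Witt]\label{witt}
Over a finite extension of $\BR(T)$, a non-degenerate form of dimension at least $3$ that is indefinite at every ordering is isotropic.
\end{thm}

Let $q$ be a non-degenerate form over $\BR(T)$ of odd dimension $n\geq3$. Denote by $\omega_q(t)$ the Witt index of its specialization at $t\in\BR$. This is a step function, defined outside a finite set. We write $Z(q)$ for any real variety over $\BA^1$ whose generic fiber is the projective quadric of $q$.

\begin{lem}\label{lem:class}
Two forms over $\BR(T)$ of the same odd dimension are similar if they have the same Witt index at almost all $t\in\BR$.
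\end{lem}

\begin{proof}
Scale the two forms $q,q'$ so that both have determinant $1$. At almost every $t$, the number of negative squares is then the unique even number among $\omega_q(t)$ and $n-\omega_q(t)$. Hence $q\perp-q'$ has signature zero at every ordering. By Theorem \ref{witt}, its anisotropic part has dimension at most $2$. That part has trivial discriminant, so it is zero.
\end{proof}

\begin{defn}[Admissible Form]\label{defn:adm}
The form $q$ is {\rm admissible} if $\omega_q(t)=0$ for $|t|>1$, if $\omega_q(t)\geq1$ for $|t|<1$, and if every jump of $\omega_q$ equals $\pm1$.
\end{defn}

Let $q$ be admissible, and put $w=\max\omega_q\leq(n-1)/2$. For $1\leq j\leq w$, let $g_j$ be the monic polynomial with simple real roots that is negative exactly where $\omega_q\geq j$, up to finitely many points. By Lemma \ref{lem:class}, the form $q$ is similar to
\begin{equation}\label{normal}
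\form{g_1,\dots,g_w}\perp(n-w)\form{1},\qquad g_1=T^2-1 .
\end{equation}
In particular, $q$ has a subform similar to
\[
q_0:=\form{1,1,T^2-1}.
\]
We shall also use the form
\[
q_1:=\form{T^2-1^2,\ T^2-2^2,\ \dots,\ T^2-w^2}\perp(n-w)\form{1}.
\]

\begin{lem}\label{lem:rat}
The varieties $Z(q_0)$ and $Z(q_1)$ are rational over $\BR$.
\end{lem}

\begin{proof}
The first is birational to the sphere $x^2+y^2+T^2=1$. The second has the same function field as the smooth affine quadric
\[
T^2\sum_{j=1}^w x_j^2+\sum_{i=1}^{n-w}z_i^2=\sum_{j=1}^w j^2x_j^2\qquad(x_1=1)
\]
in the variables $T,z_i$ over $\BR(x_2,\dots,x_w)$. Since $w\leq n-w$, this quadric has the point with $T=0$, $z_j=jx_j$ for $j\leq w$, and $z_i=0$ for $i>w$.
\end{proof}

\begin{lem}\label{lem:adm}
Consider a vector bundle of odd rank $n\geq3$ on $\BP^1_\BR$, with a line bundle valued quadratic form whose discriminant has simple zeros. Let $q$ be its generic fiber, and let $J\subset\BP^1(\BR)$ be the set where the form is definite.
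\begin{enumerate}
\item If $J$ is empty, then $q$ is isotropic.
\item If $J$ is non-empty, connected and different from $\BP^1(\BR)$, then $q$ is admissible for a suitable coordinate $T$ with $\infty\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Theorem \ref{witt}. At a real zero of the discriminant, exactly one eigenvalue changes sign. Thus $\omega_q$ changes there by at most $1$, and it cannot vanish on both sides since $n\geq3$. In Part (2), the complement of $J$ is therefore a closed arc with non-empty interior. We move this arc to $[-1,1]$.
\end{proof}

\subsection{Pencils and their reductions}\label{ssec-P}

Let $X\subset\BP(V)$ and $r$ be as in Theorem \ref{thm1}. Put
\[
N=\dim V=2m+3,\qquad d=r+1,\qquad n=N-2d=2(m-r)+1,\qquad F=F_r(X).
\]
For any coordinate in which the member at $\infty$ is non-degenerate, the pencil reads
\[
b_T(x,y)=A\big((T-\Theta)x,y\big),
\]
where $A$ is a non-degenerate form on $V$ and $\Theta$ is self-adjoint for $A$. Since $X$ is smooth, $\Delta=\det(T-\Theta)$ has simple roots $\theta_1,\dots,\theta_N$. Thus $V_\BC$ has an $A$-orthonormal basis of eigenvectors of $\Theta$, and no eigenvector lies on $X$.

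For a field $K\supset\BR$, we view $\Pi\in F(K)$ as a $d$-dimensional subspace of $V_K$. Regard $b=b_T$ as a form on $V\otimes\CO_{\BP^1_K}$ with values in $\CO(1)=\CO(\infty)$. Since $\Pi$ contains no eigenvector over an algebraic closure of $K$, the map $V\otimes\CO\to\Pi^\vee\otimes\CO(1)$ is surjective. Let $\Pi^\perp$ be its kernel, and define
\[
\CE_\Pi:=\Pi^\perp/(\Pi\otimes\CO).
\]
This is a vector bundle of rank $n$ and degree $-d$, with an induced form $b$. Let $E_\Pi$ be its module of sections over $\BA^1_K$. The surjectivity gives an isotropic submodule $\Pi^*\subset V_K[T]$ dual to $\Pi[T]$, and hence a decomposition
\begin{equation}\label{split}
V_K[T]=(\Pi[T]\oplus\Pi^*)\perp W,\qquad W\cong E_\Pi .
\end{equation}
In particular, the discriminant of $\CE_\Pi$ is $\Delta$.

Whenever $F(\BR)$ is non-empty, we fix $\Pi_0\in F(\BR)$ and put $\CE_0=\CE_{\Pi_0}$. Let $q$ be the generic fiber of $\CE_0$. The Witt index of $b_t$ is $d+\omega_q(t)$, so $J_r(X)$ is the set where $\CE_0$ is definite. This set is not all of $\BP^1(\BR)$, because $\Delta$ has odd degree and so has a real root.

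\begin{lem}\label{lem:gen}
For every $\lambda\in\BP^1(\BC)$ there is $\Pi\in F(\BC)$ such that $b_\lambda$ pairs $\Pi$ and $\Pi_0\otimes\BC$ perfectly.
\end{lem}

\begin{proof}
In the orthonormal eigenbasis, the sign changes $\epsilon\in\{\pm1\}^N$ act on $X_\BC$. Let $p_I$ be the Pl\"ucker coordinates of $\Pi_0$ in this basis. By the Cauchy--Binet formula, the pairing of $\epsilon\Pi_0$ with $\Pi_0$ has determinant
\[
\sum_{|I|=d}p_I^2\prod_{i\in I}\epsilon_i(\lambda-\theta_i),
\]
where the factors $\lambda-\theta_i$ are omitted if $\lambda=\infty$. The characters $\prod_{i\in I}\epsilon_i$ are linearly independent, so it suffices to find one non-zero term. This is clear unless $\lambda=\theta_i$ for some $i$. In that case some $p_I$ with $i\notin I$ is non-zero, since $\Pi_0\otimes\BC$ does not contain the $i$-th eigenvector.
\end{proof}

\subsection{Orientations and connectedness}

\begin{prop}\label{prop:conn}
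If $F(\BR)$ is non-empty and $J_r(X)$ has at least two connected components, then $F(\BR)$ is disconnected.
\end{prop}

\begin{proof}
Take $t_1,t_2\in\BR$ in different components of $J_r(X)$. Choose $\sigma_i=\pm1$ such that $\sigma_ib_{t_i}$ has signature $(N-d,d)$, and let $V_i$ be a maximal positive definite subspace for this form. Every $\Pi\in F(\BR)$ maps isomorphically to $V/V_i$. An orientation of $V/V_i$ therefore gives an orientation $o_i(\Pi)$ that varies continuously with $\Pi$. The possible $V_i$ form a connected space, so $o_i$ is independent of all choices up to one overall sign. Comparing $o_1$ with $o_2$ defines a locally constant function $\varepsilon\colon F(\BR)\to\{\pm1\}$.

Let $t\in\BR$ satisfy $\Delta(t)\neq0$ and $\omega_q(t)\geq1$. The $b_t$-orthogonal complement $U$ of $\Pi_0$ is spanned by $b_t$-isotropic vectors. If $A(U,\Pi_0)$ were zero, we would have $(t-\Theta)\Pi_0=\Pi_0$, and $\Pi_0\otimes\BC$ would contain an eigenvector. Hence there are $v\in U$ and $p_0\in\Pi_0$ with $b_t(v,v)=0$ and $A(v,p_0)=1$. Put
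\[
P=\{x\in\Pi_0\mid A(x,v)=0\},\qquad p=v-\tfrac12A(v,v)p_0,\qquad \Pi_t=P\oplus\BR p.
\]
On $\Pi_0\oplus\BR v$ we have $b_T=(T-t)A$. It follows that $\Pi_t\in F(\BR)$ and $b_T(p,p_0)=T-t$.

Let $\eta_i$ be the sign of $\sigma_i(t_i-t)$. The vector $p+\eta_ip_0$ is positive for $\sigma_ib_{t_i}$, so we may take $V_i$ to contain it. Then $p\equiv-\eta_ip_0$ modulo $V_i$, which gives
\[
\varepsilon(\Pi_t)\,\varepsilon(\Pi_0)=\eta_1\eta_2=\sigma_1\sigma_2\cdot\sgn\big((t_1-t)(t_2-t)\big).
\]
Both arcs of $\BP^1(\BR)$ between $t_1$ and $t_2$ contain such points $t$. Hence $\varepsilon$ takes both values.
\end{proof}

\section{Folding of the Witt Index}\label{sec-F}

\subsection{The folding polynomial}

The following result is proved in Appendix \ref{App-A}.

\begin{prop}[Folding]\label{prop:fold}
For every admissible form $q$, there is a non-constant $f\in\BR[T]$ with the following properties.
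\begin{enumerate}
\item The form $q$ is similar to $q_1(f(T))$.
\item If $t\neq t'$ are real and $f(t)=f(t')$, then $|t|<1$ and $|t'|<1$.
\end{enumerate}
\end{prop}

We use Part (2) through the next lemma.

\begin{lem}\label{lem:res}
Let $\tau\neq\tau'$ lie in a field containing $\BR$. Assume that $\tau$ is transcendental over $\BR$ and that $f(\tau)=f(\tau')$. Then $q_0(\tau')$ is isotropic over $\BR(\tau,\tau')$.
\end{lem}

\begin{proof}
By Tarski's principle, Part (2) of Proposition \ref{prop:fold} holds in every real closed field containing $\BR$. Thus $\tau'^2-1$ is negative at every ordering of $\BR(\tau,\tau')$. This field is finite over $\BR(\tau)$, so Theorem \ref{witt} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Necessity is part of \eqref{impl}. Assume that $Q(\BR)$ is non-empty and connected. Since $Q$ is smooth, its discriminant has simple zeros. The image of $Q(\BR)$ in $\BP^1(\BR)$ is the complement of the set $J$ of Lemma \ref{lem:adm}. By that lemma, the generic form $q$ is isotropic or may be taken admissible. In the first case $Q$ is rational, so we assume the second.

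The group $\CH_0$ is a birational invariant of smooth projective varieties, so we may replace $Q$ by a blow-up along vertical centers. Let $Q_0$ and $Q_1$ be suitable smooth projective models of $Z(q_0)$ and $Z(q_1)$. By \eqref{normal} and Proposition \ref{prop:fold}, we then have morphisms
\[
Q_0\xrightarrow{\ \iota\ }Q\xrightarrow{\ g\ }Q_1.
\]
Over a dense open subset of the line, $\iota$ embeds a conic in each fiber, and $g$ is the base change of $f$.

Let $K=\BR(Q)$, let $x\in Q(K)$ be the generic point, and let $\tau\in K$ be its $T$-coordinate. Call a class in $\CH_0(Q_K)$ \emph{constant} if it comes from $\CH_0(Q)$. Since $Q_1$ is rational, $g^*g_*x$ is constant. On the other hand,
\[
g^*g_*x=x+\sum_y y .
\]
Here each closed point $y$ has residue field $K(\tau')$ and lies over a root $\tau'\neq\tau$ of $f(T)-f(\tau)$.

By Lemma \ref{lem:res}, the conic in the fiber over $\tau'$ has a $K(\tau')$-point. Any two rational points of a smooth quadric of positive dimension are rationally equivalent. Hence the class of $y$ lies in $\iota_*\CH_0(Q_{0,K})$, and it is constant because $Q_0$ is rational. Therefore $x$ is constant. This is a decomposition of the diagonal, and it implies that $Q$ is universally $\CH_0$-trivial (\cite[Proposition 1.4]{CP16}). \qed

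\subsection{Liftable polynomials}\label{ssec-LP}

From here to the end of Section \ref{sec-L}, $R$ is a noetherian local $\BR$-algebra with residue field $K$. Call a monic polynomial $\psi\in K[T]$ \emph{transcendental} if none of its roots is algebraic over $\BR$. If $\tilde\psi\in R[T]$ is a monic lift of such a polynomial, then $R[T]/(\tilde\psi)$ is a semilocal ring in which every non-zero element of $\BR[T]$ is a unit. It is thus an $\BR(T)$-algebra, and forms over $\BR(T)$ can be extended to it. Over a semilocal ring, a form is called isotropic if it has a unimodular isotropic vector.

\begin{defn}[Liftable Polynomial]
A monic, squarefree and transcendental polynomial $\psi\in K[T]$ is {\rm liftable} for $q$ if it has a monic lift $\tilde\psi\in R[T]$ such that $q$ is isotropic over $R[T]/(\tilde\psi)$.
\end{defn}

\begin{lem}\label{lem:lift}
Let $q'$ be a non-degenerate form over $\BR(T)$ of dimension at least $3$ such that $Z(q')$ is rational. Let $\psi\in K[T]$ be irreducible and transcendental. If $q'$ is isotropic over $K[T]/(\psi)$, then $\psi$ is liftable for $q'$.
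\end{lem}

\begin{proof}
Write $\kappa=K[T]/(\psi)=K(\tau)$. Choose a dense open subset $U\subset Z(q')$ that is isomorphic to an open subset of an affine space. Since $\tau$ is transcendental over $\BR$, the fiber of $U$ over $\tau$ is a dense open subset of a smooth isotropic quadric over $\kappa$. So it has a $\kappa$-point.

Any monic lift of $\psi$ defines a finite free local $R$-algebra $R'$ with $R'\otimes_RK=\kappa$. Our point lifts to $U(R')$. The $T$-coordinate $\tilde\tau$ of the lift generates $R'$ as an $R$-algebra, by Nakayama's lemma. The characteristic polynomial of $\tilde\tau$ is the required $\tilde\psi$.
\end{proof}

We do not know that $Z(q)$ is rational for admissible $q$. Folding gives the conclusion of Lemma \ref{lem:lift} modulo squares, which will be enough.

\begin{prop}\label{prop:parity}
Assume that $q$ is admissible or isotropic. Let $\psi\in K[T]$ be irreducible and transcendental, with $q$ isotropic over $K[T]/(\psi)$. Then there are polynomials $\psi_1,\dots,\psi_s$, liftable for $q$, such that $\psi\psi_1\cdots\psi_s$ is a square.
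\end{prop}

\begin{proof}
If $q$ is isotropic, then $\psi$ itself is liftable. Let $q$ be admissible. Write $\kappa=K[T]/(\psi)=K(\tau)$ and $\sigma=f(\tau)$. For an element $\alpha$ algebraic over $K$, let $\mu_\alpha$ be its minimal polynomial.

Since $\sigma$ is transcendental over $\BR$, the polynomial $f(T)-\sigma$ is separable, and all its roots are transcendental over $\BR$. Choose one root $\tau'$ of each irreducible factor of $(f(T)-\sigma)/(T-\tau)$ over $\kappa$. Taking the norm of $f(T)-\sigma$ from $\kappa[T]$ to $K[T]$ gives, up to a constant,
\begin{equation}\label{norm}
\mu_\sigma(f(T))^{[\kappa:K(\sigma)]}=\psi\cdot\prod_{\tau'}\mu_{\tau'}^{[\kappa(\tau'):K(\tau')]}.
\end{equation}
It suffices to show that $\mu_\sigma(f(T))$, made monic, and each $\mu_{\tau'}$ are liftable for $q$ whenever their exponents in \eqref{norm} are odd. We use Springer's theorem that an anisotropic form stays anisotropic in an extension of odd degree.

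Suppose that $[\kappa:K(\sigma)]$ is odd. By Proposition \ref{prop:fold}, the form $q_1(\sigma)$ is isotropic over $\kappa$, and hence over $K(\sigma)$. By Lemmas \ref{lem:rat} and \ref{lem:lift}, there is a monic lift $\tilde\mu$ of $\mu_\sigma$ with $q_1$ isotropic over $R[T]/(\tilde\mu)$. Substituting $f(T)$ for $T$, we see that $q$ is isotropic over $R[T]/(\tilde\mu(f(T)))$. The polynomial $\mu_\sigma(f(T))$ is squarefree and transcendental, so it is liftable.

Suppose that $[\kappa(\tau'):K(\tau')]$ is odd. By Lemma \ref{lem:res}, the form $q_0(\tau')$ is isotropic over $\kappa(\tau')$, and hence over $K(\tau')$. So $\mu_{\tau'}$ is liftable for $q_0$, again by Lemmas \ref{lem:rat} and \ref{lem:lift}. It is then liftable for $q$, which has a subform similar to $q_0$.
\end{proof}

\section{Lattices and Their Neighbors}\label{sec-L}

We keep the notation of Sections \ref{ssec-P} and \ref{ssec-LP}. In particular, $q$ is the generic fiber of $\CE_0$.

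\subsection{Definitions and local properties}

\begin{defn}[Lattice]
An {\rm $R$-lattice} is a vector bundle $\CM$ on $\BP^1_R$ together with the following data:
\begin{enumerate}
\item an $\CO(1)$-valued symmetric form $b$ that is non-degenerate outside $\{\Delta=0\}$;
\item an isometry of $\CM$ with $\CE_0\otimes R$ outside $\{u=0\}$, for some monic $u\in R[T]$ that is comaximal with $\Delta$.
\end{enumerate}
\end{defn}

We allow $u$ to be replaced by a multiple of the same kind, and we write $M$ for the module of sections of $\CM$ over $\BA^1_R$. All lattices agree near $\infty$ and near $\{\Delta=0\}$.

Let $\psi\in R[T]$ be monic and comaximal with $\Delta$, and let $v\in M/\psi M$ be unimodular and isotropic. Choose a lift $v_1\in M$ of $v$, and $z\in M$ with $b(v_1,z)\equiv1$ modulo $\psi$. Then $\tilde v=v_1-\frac12b(v_1,v_1)z$ is a lift of $v$ with $b(\tilde v,\tilde v)\in(\psi^2)$. For any lift with this property, put
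\[
M_v=\{y\in M\mid b(y,\tilde v)\in(\psi)\},\qquad M'=M_v+R[T]\,\psi^{-1}\tilde v .
\]
If $\tilde v+\psi y$ is another such lift, then $y\in M_v$. Thus $M'$ depends only on $v$. It agrees with $M$ after inverting $\psi$, and so defines a sheaf $\CM'$ on $\BP^1_R$. We call $\CM'$ a \emph{$\psi$-neighbor} of $\CM$.

\begin{lem}\label{lem:nb}
With the above notation, the following hold.
\begin{enumerate}
\item $\CM'$ is an $R$-lattice, and its formation commutes with the base change $R\to K$. Moreover, $\CM$ is a $\psi$-neighbor of $\CM'$.
\item For every semilocal localization $S$ of $R[T,\Delta^{-1}]$, the spaces $M_S$ and $M'_S$ are isometric.
\end{enumerate}
\end{lem}

\begin{proof}
At a maximal ideal containing $\psi$, the span $[\tilde v,z]$ of $\tilde v$ and $z$ is non-degenerate. If $M_1$ is its orthogonal complement, then locally
\[
M=[\tilde v,z]\perp M_1,\qquad M'=[\psi^{-1}\tilde v,\psi z]\perp M_1 .
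\]
This proves Part (1); the lattice $\CM$ is the neighbor of $\CM'$ defined by $\psi z$.

For Part (2), let $H$ be a hyperbolic plane over $S$, with isotropic basis $e,e'$ and $b(e,e')=1$. Write $b(\tilde v,\tilde v)=a\psi^2$. We compute the neighbor of $M_S\perp H$ defined by $v$ in two ways. The lift $\tilde v$ gives $M'_S\perp H$. The lift
\[
v'=\tilde v+\psi e-\tfrac12a\psi e'
\]
is isotropic and unimodular over $S$, so it belongs to a hyperbolic pair $v',z'$. The neighbor is obtained by replacing this pair by the hyperbolic pair $\psi^{-1}v',\psi z'$. Hence $M'_S\perp H\cong M_S\perp H$. We conclude by Witt cancellation for non-degenerate forms over semilocal rings (\cite[Chapter III]{Ba78}).
\end{proof}

\subsection{Lifting of chains}

Call an $R$-lattice \emph{reachable} if it is obtained from $\CE_0\otimes R$ by a finite chain of neighbors.

\begin{lem}\label{lem:step}
Let $\CM$ be a reachable $R$-lattice, and let $\psi\in K[T]$ be liftable for $q$. Then every $\psi$-neighbor of $\CM_K$ is the reduction of a reachable $R$-lattice.
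\end{lem}

\begin{proof}
Choose a monic lift $\tilde\psi$ such that $q$ is isotropic over $R'=R[T]/(\tilde\psi)$. By Part (2) of Lemma \ref{lem:nb}, we have $M/\tilde\psi M\cong q\otimes R'$. So this space has a unimodular isotropic vector $v_0$. Let $v\in M_K/\psi M_K$ define the given neighbor.

The ring $K[T]/(\psi)$ is a product of fields. Over each factor, $v$ is the image of the reduction of $v_0$ under a product of reflections. Since $n\geq3$, some reflection fixes the reduction of $v_0$. We may therefore use the same number of reflections over all factors. The vectors defining these reflections lift to vectors over $R'$ whose norms are units. Applying the lifted reflections to $v_0$ gives a unimodular isotropic lift of $v$. The corresponding $\tilde\psi$-neighbor of $\CM$ has the required reduction.
\end{proof}

\begin{prop}[Lifting of Lattices]\label{prop:lat}
Assume that $q$ is admissible or isotropic. Let $\CE$ be a $K$-lattice that agrees with $\CE_0\otimes K$ outside the zeros of a transcendental polynomial $\varphi$. Then $\CE$ is the reduction of an $R$-lattice.
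\end{prop}

\begin{proof}
We first join $\CE_0\otimes K$ to $\CE$ by a chain in which each step is a $\psi$-neighbor for an irreducible factor $\psi$ of $\varphi$. This is a local question. Let $L\neq L'$ be self-dual lattices over $K[T]_{(\psi)}$ in the same quadratic space. Take $x\in L'\setminus L$, and let $a\geq1$ be such that $\tilde v=\psi^ax$ is primitive in $L$. Then $b(\tilde v,\tilde v)\in(\psi^2)$. The neighbor $L_1$ of $L$ defined by $\tilde v$ contains both $L\cap L'$ and $\psi^{a-1}x$. Thus $L'/(L_1\cap L')$ has smaller length than $L'/(L\cap L')$, and the chain exists by induction.

Consider one step $\CM\rightsquigarrow\CM'$ of this chain, at the factor $\psi$. By Part (2) of Lemma \ref{lem:nb}, applied over $K$, the form $q$ is isotropic over $K[T]/(\psi)$. Take $\psi_1,\dots,\psi_s$ as in Proposition \ref{prop:parity}. Then $\psi$ divides an odd number of the $\psi_i$, and every other irreducible polynomial divides an even number of them.

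For each irreducible factor $\rho$ of $\psi_1\cdots\psi_s$, the space $M/\rho M\cong q\otimes K[T]/(\rho)$ is isotropic. We may therefore fix a $\rho$-neighbor $\CM^\rho$ of $\CM$, taking $\CM^\psi=\CM'$. For $0\leq i\leq s$, define a $K$-lattice $\CM_i$ as follows. At $\rho$, it agrees with $\CM^\rho$ if $\rho$ divides an odd number of $\psi_1,\dots,\psi_i$. At all other points it agrees with $\CM$. Then $\CM_0=\CM$ and $\CM_s=\CM'$. By the symmetry in Lemma \ref{lem:nb} and the Chinese remainder theorem, $\CM_i$ is a $\psi_i$-neighbor of $\CM_{i-1}$.

We have now joined $\CE_0\otimes K$ to $\CE$ by neighbors along liftable polynomials only. Lemma \ref{lem:step} lifts this chain one step at a time.
\end{proof}

\section{Retraction onto the Fano Scheme}\label{sec-P}

\subsection{Linear spaces from lattices}

For a lattice $\CM$, write $\CM^\#=\CM^\vee(1)\supset\CM$ for its dual with respect to $b$. We use the same symbol for dual modules over the affine line. One has
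\[
V[T]^\#=(T-\Theta)^{-1}V[T]=V[T]\oplus(T-\Theta)^{-1}V .
\]
Define $\delta\colon V[T]^\#\to V$ by $\delta\big(y+(T-\Theta)^{-1}p\big)=p$, for $y\in V[T]$ and $p\in V$. Then
\begin{equation}\label{link}
b(s,s')\equiv A\big((T-\Theta)^{-1}\delta(s),\delta(s')\big)\quad\text{modulo polynomials}.
\end{equation}

Let $\Pi\in F(K)$. By \eqref{split}, every element of $E_\Pi^\#$ has a representative in $V_K[T]^\#$ that is orthogonal to $\Pi$, and this representative is unique modulo $\Pi[T]$. Thus $\delta$ induces an isomorphism $\delta_\Pi\colon E_\Pi^\#/E_\Pi\to V_K$ that satisfies \eqref{link}.

An $R$-lattice $\CM$ agrees with $\CE_0\otimes R$ near $\{\Delta=0\}$, where $M^\#/M$ is supported. Hence $\delta_{\Pi_0}$ induces a map $\delta\colon M^\#\to V_R$, and \eqref{link} holds for this map modulo $R[T]$.

\begin{prop}\label{prop:rec}
Let $R$ be a noetherian local $\BR$-algebra with residue field $K$, and let $\Pi\in F(K)$. Assume that the determinant $\varphi\in K[T]$ of the pairing $b_T$ between $\Pi$ and $\Pi_0\otimes K$ has degree $d$ and is prime to $\Delta$.
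\begin{enumerate}
\item $\CE_\Pi$ is naturally a $K$-lattice that agrees with $\CE_0\otimes K$ outside $\{\varphi=0\}$. The map $\delta$ of this lattice is $\delta_\Pi$.
\item If $\CE_\Pi$ is the reduction of an $R$-lattice, then $\Pi$ lifts to a point of $F(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
The complement of $\{\varphi=0\}$ in $\BP^1_K$ contains $\infty$ and $\{\Delta=0\}$. Over this open set, $\Pi\oplus\Pi_0$ is a non-degenerate subbundle of $V\otimes\CO$. Its orthogonal complement maps isometrically onto both $\CE_\Pi$ and $\CE_0\otimes K$. This complement provides representatives for $\delta_\Pi$ and $\delta_{\Pi_0}$ at the same time, which proves Part (1).

Next we recover $\Pi$ from its lattice. The groups $H^0(\Pi^\perp(-1))$ and $H^1(\Pi\otimes\CO(-1))$ vanish, so $H^0(\CE_\Pi(-1))=0$. By Serre duality and Riemann--Roch,
\begin{equation}\label{coh}
H^1\big(\CE_\Pi^\#(-2\infty)\big)=0,\qquad \dim H^0\big(\CE_\Pi^\#(-2\infty)\big)=d .
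\end{equation}
For $p\in\Pi$, put $s_p=(T-\Theta)^{-1}p$. This vector is orthogonal to $\Pi$, since $b(s_p,p')=A(p,p')=0$ for $p'\in\Pi$. At infinity, $s_p=T^{-1}p+O(T^{-2})$. Hence $s_p$ defines a global section of $\CE_\Pi^\#(-2\infty)$, and $\delta(s_p)=p$. By \eqref{coh}, the map $\delta$ identifies $H^0(\CE_\Pi^\#(-2\infty))$ with $\Pi$.

Now let $\CM$ be an $R$-lattice with reduction $\CE_\Pi$. By \eqref{coh} and cohomology and base change, $H^0(\CM^\#(-2\infty))$ is free of rank $d$ over $R$, and its formation commutes with reduction to $K$. Therefore
\[
\tilde\Pi:=\delta\big(H^0(\CM^\#(-2\infty))\big)
\]
is a direct summand of $V_R$ of rank $d$, with reduction $\Pi$.

It remains to check that $\tilde\Pi$ is isotropic for the pencil. Let $s,s'$ be global sections of $\CM^\#(-2\infty)$, with images $p,p'\in\tilde\Pi$. Since $b$ has a simple pole at infinity, we have $b(s,s')=O(T^{-3})$. The two sides of \eqref{link} differ by a polynomial and both vanish at infinity, so they are equal. Thus
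\[
A(p,p')\,T^{-1}+A(\Theta p,p')\,T^{-2}+\cdots=O(T^{-3}).
\]
This gives $A(p,p')=A(\Theta p,p')=0$, that is, $\tilde\Pi\in F(R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are in \eqref{impl}, and (3)$\Rightarrow$(4) is Proposition \ref{prop:conn}.

Assume (4). By Lemma \ref{lem:adm}, we may choose the coordinate on the pencil so that the member at $\infty$ is non-degenerate and $q$ is isotropic or admissible. Embed a dense affine open subset $U\subset F$ as a closed subvariety of some $\BA^\ell_\BR$. Let $R$ be the local ring of $\BA^\ell_\BR$ at the generic point of $U$. Its residue field is $K=\BR(F)$. Let $\Pi\in F(K)$ be the generic point, and let $\varphi$ be the determinant of its pairing with $\Pi_0$.

Since $F$ is geometrically integral, Lemma \ref{lem:gen} shows that $\varphi$ has degree $d$ and has no root in $\BC$. So $\varphi$, made monic, is transcendental. By Propositions \ref{prop:rec} and \ref{prop:lat}, the lattice $\CE_\Pi$ lifts to $R$, and hence $\Pi$ lifts to a point of $F(R)$.

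This point spreads out to a morphism $h\colon\Omega\to F$, where $\Omega\subset\BA^\ell_\BR$ is an open neighborhood of the generic point of $U$. The restriction of $h$ to $U'=U\cap\Omega$ is the inclusion of $U'$ in $F$. Thus the identity of $U'$ factors through the open subset $h^{-1}(U')$ of $\BA^\ell_\BR$, and $F$ is retract rational. \qed

\subsection{Proof of Theorem \ref{thm3}}

By \eqref{impl}, it suffices to show that condition (4) of Theorem \ref{thm1} implies stable rationality. We have $n=2^k+1$ with $k\geq1$. We claim that $Z(q)$ is stably rational. This is clear if $q$ is isotropic, so we may assume that $q$ is the form \eqref{normal}.

Consider the Pfister form $\pi=2^k\form{1}\otimes\form{1,T^2-1}$. The signature of $\pi\perp-q$ equals $2^k-1$ for $|t|>1$. For $|t|<1$, its absolute value is $n-2\omega_q(t)\leq2^k-1$. This form has odd dimension, so by Theorem \ref{witt} its anisotropic part has dimension at most $2^k-1=\dim\pi-n$. Hence $q$ is a subform of $\pi$.

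Thus $q$ and $q'=2^k\form{1}\perp\form{T^2-1}$ are both Pfister neighbors of $\pi$. Each is isotropic over the function field of the other, so $Z(q)$ and $Z(q')$ are stably birational. Since $Z(q')$ is birational to a sphere, the claim follows.

Ji and Suzuki prove that $F$ is birational over $\BR$ to $\Sym^dZ(q)$ (\cite{JS24}). Choose $c$ such that $Z(q)\times\BA^c$ is rational. Then $\Sym^d(Z(q)\times\BA^c)$ is rational by a theorem of A. Mattuck (\cite{Ma68}). It is generically a vector bundle over $\Sym^dZ(q)$, so $F$ is stably rational. \qed

\appendix

\section{Proof of Proposition \ref{prop:fold}}\label{App-A}

Let $-1=t_0<t_1<\cdots<t_M=1$ be the jumps of $\omega_q$, and let $\omega_i$ be its value on $(t_{i-1},t_i)$. Then $\omega_1=\omega_M=1$ and $|\omega_{i+1}-\omega_i|=1$. Fix an index $i_0$ with $\omega_{i_0}=w$, and define open intervals
\[
B_i=\begin{cases}
(\omega_i-w-1,\ \omega_i-w), & \text{if } i<i_0,\\
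(-1,\ 1), & \text{if } i=i_0,\\
(w-\omega_i,\ w-\omega_i+1), & \text{if } i>i_0.
\end{cases}
\]
For $s\in B_i$, exactly $\omega_i$ of the numbers $s^2-j^2$ with $1\leq j\leq w$ are negative. Since $w\leq(n-1)/2$, the Witt index of $q_1(s)$ equals $\omega_i$.

For $0<i<M$, the intervals $B_i$ and $B_{i+1}$ are disjoint and have a common endpoint $s_i$, with $|s_i|<w$. Put $s_0=-w$ and $s_M=w$; these are endpoints of $B_1$ and $B_M$, respectively. Consider the $C^1$ functions $h$ on $[-1,1]$ such that
\begin{equation}\label{cond}
h(t_i)=s_i,\qquad h'(t_i)\neq0,\qquad h\big((t_{i-1},t_i)\big)\subset B_i\qquad\text{for all } i.
\end{equation}
Such functions exist, and they satisfy $h'(\pm1)>0$. They form a $C^1$-open subset of the space of functions with $h(t_i)=s_i$ for all $i$. By Weierstrass approximation and Lagrange interpolation, we may take $h$ to be a polynomial.

It remains to correct $h$ outside $[-1,1]$. Put
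\[
P=\prod_{i=0}^M(T-t_i),\qquad f=h+T^{2k+1}P^2 .
\]
Since $P^2$ has double zeros at $\pm1$, the term $T^{2k+1}P^2$ tends to zero in $C^1([-1,1])$ as $k\to\infty$. Hence $f$ satisfies \eqref{cond} for large $k$. For $|t|\geq1$ we have $t\,(P^2)'(t)\geq0$, so
\[
f'(t)\geq h'(t)+(2k+1)\,t^{2k}P(t)^2 .
\]
Choose $\eta>0$ such that $h'(t)>0$ for $1\leq|t|\leq1+\eta$. For large $k$, the second term exceeds $|h'(t)|$ whenever $|t|\geq1+\eta$. Then $f'(t)>0$ for all $|t|\geq1$.

For such $k$, the polynomial $f$ maps $(-\infty,-1]$ injectively into $(-\infty,-w]$, maps $[1,\infty)$ injectively into $[w,\infty)$, and maps $(-1,1)$ into $(-w,w)$. This proves Part (2). Moreover, $q$ and $q_1(f(T))$ have the same Witt index at almost all real points. Part (1) now follows from Lemma \ref{lem:class}. \qed

\end{document}
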